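\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\van}{\mathrm{van}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Pic}{Pic}

\title[Hard Lefschetz for infinitesimal variations]{Hard Lefschetz for general infinitesimal variations of Hodge structure of ample hypersurfaces}
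\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any smooth complex projective variety of dimension at least two. We prove that a general embedded deformation of a general sufficiently ample hypersurface acts on its vanishing cohomology as a Lefschetz operator. Thus the infinitesimal variation of Hodge structure and all its iterates have maximal rank, and the Yukawa coupling is an isomorphism. For products of projective spaces we also prove maximal rank on holomorphic top forms for every smooth ample hypersurface. This extends the theorem of Gonz\'alez-Alonso and Torelli on $\PP^1\times\PP^1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective variety of dimension $n\geq2$, let $L$ be an ample line bundle, and let $Z=\{\sigma=0\}$ be a smooth member of $|L|$. A section $\tau\in H^0(X,L)$ defines the first-order deformation $\{\sigma+\epsilon\tau=0\}$ of $Z$. Its infinitesimal variation of Hodge structure (IVHS) consists of the maps
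$$\theta_\tau\colon H^{p,q}(Z)\longrightarrow H^{p-1,q+1}(Z),\qquad p+q=n-1,$$
given by cup product with the Kodaira--Spencer class.

These maps kill the classes restricted from $X$. They preserve a natural complement, the vanishing cohomology $H^{n-1}_\van(Z)$, which is the kernel of the Gysin map to $H^{n+1}(X)$. We ask whether the cohomology of $X$ is the only obstruction to $\theta_\tau$ and its powers having maximal rank.

\begin{definition}\label{df:main}
With this notation, we say that
\begin{enumerate}
\item $\tau$ has \emph{maximal infinitesimal variation} if $\theta_\tau$ is injective on $H^{n-1,0}_\van(Z)$;
\item $\tau$ is a \emph{Lefschetz direction} if
$$\theta_\tau^{\,p-q}\colon H^{p,q}_\van(Z)\longrightarrow H^{q,p}_\van(Z)$$
is an isomorphism for all $p\geq q$ with $p+q=n-1$.
\end{enumerate}
\end{definition}

In a Lefschetz direction, every power of $\theta_\tau$ between two Hodge components of $H^{n-1}_\van(Z)$ is injective or surjective. In particular (2) implies (1). The case $q=0$ of (2) says that the Yukawa coupling is an isomorphism. For $n=2$ both conditions mean that $\theta_\tau$ has rank $g(Z)-q(X)$, which is the definition in \cite{GT}.

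\begin{remark}
The term ``maximal variation'' in \cite{DH,BP,BMMN} has a different meaning. It concerns the number of moduli of the members of $|L|$, and not the rank of $\theta_\tau$.
\end{remark}

Favale and Pirola \cite{FP} proved that every smooth plane curve has a deformation with maximal infinitesimal variation. Gonz\'alez-Alonso and Torelli \cite[Theorem 1.4]{GT} proved the same for every smooth ample curve in $\PP^1\times\PP^1$. They conjectured it for every smooth sufficiently ample curve in any surface \cite[Conjecture 1.3]{GT}. Here, following Green \cite{Green}, a property holds for \emph{sufficiently ample} $L$ if there is an $L_0$ such that it holds whenever $L\otimes L_0^\vee$ is ample.

In higher dimension, a general hypersurface of $\PP^n$ has a Lefschetz direction, by Stanley's theorem \cite{Stanley} applied to the Fermat hypersurface. The Yukawa coupling in this case is also treated in \cite{FP}. That argument depends on the Jacobian ring being a monomial complete intersection. Our main result holds on every variety.

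\begin{theorem}[Theorem \ref{thm:HL}]\label{thm:A}
Let $X$ be a smooth projective variety of dimension $n\geq2$ and let $L$ be sufficiently ample. Then, for a general $Z\in|L|$, a general $\tau\in H^0(X,L)$ is a Lefschetz direction.
\end{theorem}

Our second result needs neither generality of $Z$ nor a lower bound on $L$. Its two cases with $n=2$ are the theorems of \cite{FP} and \cite{GT}.

\begin{theorem}[Theorem \ref{thm:products}]\label{thm:B}
Let $X$ be a product of projective spaces, of dimension $n\geq2$. For every smooth ample hypersurface $Z\subset X$, a general embedded deformation has maximal infinitesimal variation.
\end{theorem}

The positivity required in Theorem \ref{thm:A} must depend on $X$: no universal multiple of a very ample bundle is enough (Example \ref{ex:failure}). One would like Theorem \ref{thm:A} to hold for every smooth $Z$, and we do not prove this. For $n=2$ the theorem therefore gives the conjecture of \cite{GT} only for the general member. For $X=\PP^n$, the statement for every smooth $Z$ would follow from the strong Lefschetz property for all complete intersections. The assertions of \cite{Nisse} on Yukawa couplings of arbitrary smooth hypersurfaces rely on that property, but even its weak form is listed as open in \cite{BMMN}.

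The proof of Theorem \ref{thm:A} treats $\sigma$ and $\tau$ as indeterminates. As in \cite[Lemma 2.4]{FP} and \cite[Lemma 3.5]{GT}, an element $\phi$ in the kernel satisfies a system of quadratic equations. These can have non-zero complex solutions, as observed in \cite{GT}. However, $\phi$ is also \emph{rational} over the function field. By degenerating $Z$ to a hypersurface with many points of high multiplicity, we deduce that $\phi$ is annihilated by a section of small degree. A second degeneration shows that this forces $\phi=0$.

At the multiple points we use anisotropy in characteristic two. This method is due to Papadakis and Petrotou \cite{PP}; see \cite{KX} for the passage to characteristic zero. Our Lemma \ref{lem:two} is a variant for Jacobian ideals of the result of \cite{AOPP} on generic complete intersections. The method has recently been extended to $F$-pure Gorenstein rings in characteristic two \cite{AKOPP}. We reduce only a local polynomial model modulo $2$, so no hypothesis on the reduction of $X$ is needed.

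Section \ref{sec:jac} expresses the IVHS through generalized Jacobian rings. Section \ref{sec:iso} contains the first degeneration. Section \ref{sec:ann} contains the second one and the proof of Theorem \ref{thm:A}. Section \ref{sec:prod}, which is independent of the others, proves Theorem \ref{thm:B}.

\section{Generalized Jacobian rings and IVHS}\label{sec:jac}

\subsection{Conventions}

We write line bundles additively, put $K=K_X$, and omit $X$ from cohomology groups.

For a fixed integer $a\geq1$, the group $\Pic(X)/a\Pic(X)$ is finite. We fix very ample representatives of its classes, and whenever we write
$$L=aH+E,$$
the bundle $E$ is one of them. If $L$ is sufficiently ample, then so is $H$. We use Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}: for a fixed coherent sheaf $\mathcal F$, the higher cohomology of $\mathcal F(H)$ vanishes for all sufficiently ample $H$. We also use the following result.

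\begin{theorem}[Stanley \cite{Stanley}]\label{thm:stanley}
Let $R=\C[y_1,\dots,y_b]/(y_1^a,\dots,y_b^a)$ and let $\ell$ be a linear form with no zero coefficient. For $0\leq i\leq r$, the map $\ell^{r-i}\colon R_i\to R_r$ is injective if $i+r\leq b(a-1)$ and surjective if $i+r\geq b(a-1)$.
\end{theorem}

\subsection{The trace map}

We recall some constructions from \cite{Green} and \cite[Section 2]{GT}. The bundle $\Sigma$ of differential operators of order at most one on $L$ is an extension
$$0\to\cO_X\to\Sigma\to T_X\to0.$$
Although $\Sigma$ depends on $L$, each $\bigwedge^i\Sigma$ is an extension of $\bigwedge^iT_X$ by $\bigwedge^{i-1}T_X$. Hence Fujita's theorem applies to these bundles uniformly in $L$.

A section $\sigma$ defines $d\sigma\colon\Sigma\to L$, $v\mapsto v(\sigma)$. For a line bundle $M$ put
$$J_M=d\sigma\big(H^0(\Sigma(M-L))\big)\subseteq H^0(M),\qquad R_M=H^0(M)/J_M.$$
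If $Z$ is smooth, $d\sigma$ is surjective with kernel $\cE\cong T_X(-\log Z)$. Let $\delta\in H^1(\cE(-L))$ be the extension class. Up to non-zero constants, cup product with $\delta$ gives the connecting maps of
\begin{equation}\label{eq:koszul}
0\to\textstyle\bigwedge^i\cE\to\bigwedge^i\Sigma\to\big(\bigwedge^{i-1}\cE\big)(L)\to0.
\end{equation}
Since $\det\cE=-K-L$, cup product with $\delta^n$ defines the trace
$$\tr=\tr_\sigma\colon H^0(2K+(n+1)L)\longrightarrow H^n(K)\cong\C.$$
It vanishes on $J_{2K+(n+1)L}$. The construction works in families, so $\tr_\sigma$ is a regular function of $\sigma$ on the locus where $Z$ is smooth.

If $\xi$ is a $C^\infty$ section of $\Sigma(-L)$ with $d\sigma(\xi)=1$, then $\db\xi$ represents $\delta$. We may therefore normalize the trace by
\begin{equation}\label{eq:integral}
\tr(P)=\int_XP\,\xi\wedge(\db\xi)^n.
\end{equation}
On a ball $\Delta$ with coordinates $z_i$ and a trivialization of $L$, we view $\sigma$ and $P$ as functions. Away from the critical points of $\sigma$, one possible choice of $\xi$ is
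$$\zeta=\Big(\sum_i|\partial_i\sigma|^2\Big)^{-1}\sum_i\overline{\partial_i\sigma}\;\partial_i.$$

\begin{lemma}\label{lem:local}
Suppose that the critical points of $\sigma$ in $\overline\Delta$ are non-degenerate and lie in $\Delta\setminus Z$. Then $\xi$ can be chosen on $\Delta$, equal to $\zeta$ near the boundary, so that
$$\int_\Delta P\,\xi\wedge(\db\xi)^n=c_n\sum_{\partial\sigma(z)=0}\frac{P(z)}{\sigma(z)\Hess\sigma(z)}.$$
Here $\Hess$ is the Hessian determinant, and $c_n\neq0$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function supported in $\Delta\setminus Z$ and equal to $1$ near the critical points. Put $\xi=\chi\sigma^{-1}\mathbf 1+(1-\chi)\zeta$, where $\mathbf 1\in\Sigma$ is the identity operator. We have $(\db\zeta)^n=0$, because $\db\zeta$ takes values in a subbundle of rank $n-1$. Hence
$$\xi\wedge(\db\xi)^n=\pm\sigma^{-1}\,\db\big((1-\chi)^n\big)\wedge\mathbf 1\wedge\zeta\wedge(\db\zeta)^{n-1}.$$
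Stokes' theorem turns the integral into a sum of integrals of $P\sigma^{-1}\zeta\wedge(\db\zeta)^{n-1}$ over small spheres around the critical points. These are the Bochner--Martinelli expressions for the residues of $P\sigma^{-1}dz/(\partial_1\sigma\cdots\partial_n\sigma)$; see \cite[Chapter 5, \S1]{GH}.
\end{proof}

\subsection{The vanishing cohomology}

The next statement is a form of the Griffiths--Green description of the IVHS. For surfaces, compare \cite[Proposition 3.1]{GT}.

\begin{proposition}\label{prop:hodge}
Let $L$ be sufficiently ample and $Z$ smooth. For $1\leq p\leq n$ there are surjections $\rho_p\colon H^0(K+pL)\to H^{n-p,p-1}_\van(Z)$ such that, up to non-zero constants,
$$\theta_\tau\rho_p(\phi)=\rho_{p+1}(\tau\phi)\quad(p<n),\qquad\int_Z\rho_p(\phi)\,\rho_{n+1-p}(\psi)=\tr(\phi\psi).$$
\end{proposition}

\begin{proof}
We have $\big(\bigwedge^{p-1}\cE\big)(K+L)\cong\Omega_X^{n-p+1}(\log Z)$. Define $\rho_p(\phi)$ to be the residue of
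$$\delta^{p-1}\phi\in H^{p-1}\big(\Omega_X^{n-p+1}(\log Z)\big).$$
The groups $H^i\big((\bigwedge^i\Sigma)(K+(p-i)L)\big)$ vanish for $0<i<p$. By \eqref{eq:koszul}, the map $\phi\mapsto\delta^{p-1}\phi$ is therefore surjective. The image of the residue map is the kernel of the Gysin map, so $\rho_p$ has the stated image.

Let $e\in H^1(Z,T_Z(-L))$ be the class of the normal sequence. It is the image of $\delta$ under $\cE\to T_Z$, and the Kodaira--Spencer class of $\tau$ is $\tau e$. Under $\Omega_Z^{n-p}\cong\bigwedge^{p-1}T_Z\otimes K_Z$, the residue is induced by $\cE\to T_Z$ and adjunction, up to sign. Thus $\rho_p(\phi)=\pm e^{p-1}\phi|_Z$. This gives the first formula, and identifies the cup product in the second with $e^{n-1}\phi\psi|_Z\in H^{n-1}(K_Z)$.

Finally, twist \eqref{eq:koszul} for $i=n$ by $2K+L$. The map $\bigwedge^n\Sigma\to\bigwedge^nT_X$ sends it to $0\to K\to K+L\to K_Z\to0$, by an isomorphism on the first term. So the connecting isomorphism $H^{n-1}(K_Z)\to H^n(K)$ takes $e^{n-1}\phi\psi|_Z$ to $\delta^n\phi\psi$, up to a non-zero constant.
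\end{proof}

\subsection{Generic sections}

A section is called \emph{generic} if its coordinates in a basis are independent indeterminates. We write $\KK=\C(\sigma,\tau)$ for the field generated by the coordinates of two generic sections of $L$. A field in a subscript denotes extension of scalars.

\begin{lemma}\label{lem:special}
Let $\Bbbk\subseteq\Bbbk'$ be fields, let $z=(z_1,\dots,z_N)$ be indeterminates, and let $z^0\in(\Bbbk')^N$. Consider a system of homogeneous equations whose coefficients lie in $\Bbbk(z)$ and are regular at $z^0$. If it has a non-zero solution over $\Bbbk(z)$, then its value at $z^0$ has a non-zero solution over $\Bbbk'$.
\end{lemma}

\begin{proof}
Over $\Bbbk'(z)$, rescale the solution by a power of $z_N-z_N^0$ so that its value at $z_N=z_N^0$ is defined and non-zero. Repeat with the other variables.
\end{proof}

We call this procedure \emph{specialization}. Through Pl\"ucker coordinates it also applies to linear subspaces, and it preserves their dimension.

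\section{Isotropic subspaces of generalized Jacobian rings}\label{sec:iso}

In this section we show that subspaces defined over $\KK$ and isotropic for the trace are small.

\subsection{The generic polynomial}

Fix an odd integer $a\geq3$ and put
$$m_0=\tfrac12(n+1)(a-3),\qquad s=(n+1)(a-2)=2m_0+n+1.$$
Let $F=\sum c_Iy^I$ be the generic form of degree $a$ in $y_0,\dots,y_n$. It is defined over $\Bbbk=\Bbbk_0(c_I)$, where $\Bbbk_0$ is any field of characteristic $0$ or $2$. Its partial derivatives $F_0,\dots,F_n$ form a regular sequence, as the Fermat form shows. Let $J$ be the ideal they generate. By Macaulay's theorem, $\Bbbk[y]/J$ is Gorenstein with socle in degree $s$.

\begin{lemma}\label{lem:two}
If $\Psi\in\Bbbk[y]_{m_0}$ and $\Psi^2\in J$, then $\Psi\in J$.
\end{lemma}

\begin{proof}
Suppose first that the characteristic is $2$, and put $J^{[2]}=(F_0^2,\dots,F_n^2)$. Then
$$F_0\cdots F_n\,\Psi^2\in J^{[2]}.$$
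The derivations $\partial/\partial c_I$ kill squares, so they kill $\Psi^2$ and preserve $J^{[2]}$.

Choose monomials $h_0,\dots,h_n$ of degree $(a-1)/2$. Let $D_i$ be the derivative with respect to the coefficient of $y_ih_i^2$ in $F$. Then $D_iF_i=h_i^2$, and $D_iF_l=0$ for $l\neq i$. Applying $D_0\cdots D_n$ gives $(h_0\cdots h_n\Psi)^2\in J^{[2]}$. The polynomial ring is free over its subring of squares, so $h_0\cdots h_n\Psi\in J$. The products $h_0\cdots h_n$ exhaust the monomials of degree $s-m_0$. By Gorenstein duality, $\Psi\in J$.

In characteristic $0$, extend the $2$-adic valuation of $\mathbb Q$ to $\Bbbk_0$, with residue field $\kappa$. Let $O\subset\Bbbk$ be the ring of the associated Gauss valuation, whose residue field is $\kappa(c_I)$. Each graded piece of $O[y]/(F_0,\dots,F_n)$ is a finitely generated $O$-module with the same dimension over $\Bbbk$ and over $\kappa(c_I)$. Hence it is free. A non-zero class of square zero could then be rescaled to have non-zero reduction, contradicting the first case.
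\end{proof}

Now assume characteristic $0$. The polynomial $f=F(1,y_1,\dots,y_n)$ has $(a-1)^n$ non-degenerate critical points over $\overline\Bbbk$, and it vanishes at none of them. Put
$$\tr_f(P)=\sum_{\partial f(y)=0}\frac{P(y)}{f(y)\Hess f(y)}.$$

\begin{corollary}\label{cor:model}
Let $0\leq m\leq m_0$, let $\Psi\in\Bbbk[y]_m$, and put $\psi=\Psi(1,y_1,\dots,y_n)$. If $\tr_f(y^\gamma\psi^2)=0$ for all $\gamma\in\mathbb N^n$ with $|\gamma|\leq n+1$, then $\Psi\in J$.
\end{corollary}

\begin{proof}
Regard $\tr_f$ as a functional on $\Bbbk[y]_s$ by setting $y_0=1$. It clearly kills the multiples of $F_1,\dots,F_n$. At the critical points $F_0=af$. The Euler--Jacobi formula says that $\sum Q/\Hess f=0$ for $\deg Q<n(a-2)$ \cite[Chapter 5]{GH}, so $\tr_f$ also kills the multiples of $F_0$.

The functional is non-zero. Indeed, the leading forms of the $\partial_if$ generate all forms of degree greater than $n(a-2)$. So the polynomials of degree at most $n(a-2)\leq s$ surject onto the coordinate ring of the critical set.

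By Gorenstein duality, the hypothesis now gives $(y_0^{m_0-m}\Psi)^2\in J$. Lemma \ref{lem:two} gives $y_0^{m_0-m}\Psi\in J$. Finally, multiplication by $y_0^{m_0-m}$ is injective on $(\Bbbk[y]/J)_m$. This is an open condition on the smooth form $F$, and by Theorem \ref{thm:stanley} it holds for a Fermat form in suitable coordinates.
\end{proof}

\subsection{Degeneration to multiple points}

\begin{theorem}\label{thm:isotropic}
There is a constant $C_n$, depending only on $n$, with the following property. Fix integers $a,c,p$ with $a$ odd, $0<2c\leq a-2n-2$ and $1\leq p\leq n/2$. Let $L=aH+E$ be sufficiently ample, and put $j=n+1-2p$ and $M=K+pL+cH$. Let $V\subseteq H^0(M)_\KK$ be a subspace containing $J_M$ such that
\begin{equation}\label{eq:isotropic}
\tr(\tau^{j-1}w\psi\psi')=0\qquad\text{for all }\psi,\psi'\in V,\ w\in H^0(L-2cH).
\end{equation}
Then $\dim V/J_M\leq C_na^{n-1}H^n$.
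\end{theorem}

\begin{proof}
We construct a large subspace which meets a specialization of $V$ trivially.

\emph{Step 1: the degeneration.} Choose general $x_0,\dots,x_n\in H^0(H)$. The set $B=\{x_1=\dots=x_n=0\}$ consists of $H^n$ reduced points, and the $z_i=x_i/x_0$ are coordinates at each of them. Near $B$ we trivialize $H$ by $x_0$, $K$ by $dz$, and $E$ in any way. In this proof multi-indices lie in $\mathbb N^n$. For independent generic sections $u_I$ of $E$, put
$$\sigma_t=\sum_{|I|\leq a}u_I\,x^I(tx_0)^{a-|I|},\qquad\Bbbk=\C(u,\tau).$$
Near $b\in B$, the substitution $z=ty$ gives
$$\sigma_t(ty)=t^a\big(f_b(y)+O(t)\big),\qquad f_b=\sum u_I(b)y^I.$$
For each $b$, the values $u_I(b)$ are part of a system of independent generators of $\Bbbk$. Hence Corollary \ref{cor:model} applies to $f_b$ over $\Bbbk$.

Give $u$ a general complex value. By Bertini's theorem, $\{\sigma_0=0\}$ is smooth outside $B$. In a small ball $\Delta_b$ around $b$, the only critical point of $\sigma_0$ is $b$, with Milnor number $(a-1)^n$. For small $t\neq0$, the critical points of $\sigma_t$ in $\Delta_b$ are therefore exactly the $(a-1)^n$ points $t(y+O(t))$, with $y$ critical for $f_b$. At such a point
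$$\sigma_t\Hess\sigma_t=t^{s+2}\big(f_b(y)\Hess f_b(y)+O(t)\big).$$
In particular $\{\sigma_t=0\}$ is smooth.

In \eqref{eq:integral}, choose $\xi$ on the balls as in Lemma \ref{lem:local}. Outside the balls, a partition of unity extends it smoothly in $t$, including at $t=0$. For any fixed norm on sections we obtain
\begin{equation}\label{eq:asymptotic}
\tr_{\sigma_t}(P)=c_n\sum_{b\in B}\ \sum_{\substack{z\in\Delta_b\\ \partial\sigma_t(z)=0}}\frac{P(z)}{\sigma_t(z)\Hess\sigma_t(z)}+O(\|P\|)\qquad(t\to0).
\end{equation}

\emph{Step 2: a subspace without isotropic vectors.} Put $m=pa+c-n$. The hypotheses give $0\leq m\leq m_0$. Choose a set $\mathcal B$ of multi-indices such that the monomials $y_0^{m-|\beta|}y^\beta$, $\beta\in\mathcal B$, form a basis of the degree $m$ part of the generic Jacobian ring.

By the Koszul resolution of $B$ and Kodaira vanishing, $H^0(N)\to H^0(N|_B)$ is surjective whenever $N-nH-K$ is ample. This applies to $N=M-mH=K+nH+pE$ and to $N=L-(2c+n+1)H$. Choose a subspace $U\subseteq H^0(M-mH)$ which restricts isomorphically to $B$, and consider the sections
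\begin{equation}\label{eq:psi}
\psi=\sum_{\beta\in\mathcal B}x_0^{m-|\beta|}x^\beta h_\beta,\qquad h_\beta\in U_{\Bbbk(t)}.
\end{equation}
We claim that if $\tr_{\sigma_t}(\tau^{j-1}w\psi^2)=0$ for all $w\in H^0(L-2cH)$, then all $h_\beta$ vanish.

Suppose not. After rescaling $\psi$ by a power of $t$, all $t^{|\beta|}h_\beta$ are regular at $t=0$, with values $h_\beta^0$ not all zero. Choose $b\in B$ such that $\psi_b=\sum h_\beta^0(b)y^\beta$ is non-zero. Let $w_b\in H^0(L-(2c+n+1)H)$ take the value $1$ at $b$ and $0$ on the rest of $B$. For $|\gamma|\leq n+1$ put
$$w=t^{-|\gamma|}x_0^{n+1-|\gamma|}x^\gamma w_b,\qquad P=\tau^{j-1}w\psi^2.$$
Give $(u,\tau)$ a general complex value. Then $\|P\|=O(|t|^{-2m-n-1})=O(|t|^{-s})$. As $t\to0$, the function $P(ty)$ tends to $\tau(b)^{j-1}y^\gamma\psi_b^2$ in the chart at $b$, and to zero in the other charts. Multiplying \eqref{eq:asymptotic} by $t^{s+2}$ and taking the limit, we get
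$$\tr_{f_b}(y^\gamma\psi_b^2)=0.$$
This holds for general values of $(u,\tau)$, so it holds in $\Bbbk$. Corollary \ref{cor:model} and the choice of $\mathcal B$ give $\psi_b=0$. This contradiction proves the claim.

The sections \eqref{eq:psi} thus form a space of dimension $|\mathcal B|H^n$. It meets the specialization of $V$ under $\sigma\mapsto\sigma_t$ trivially, since \eqref{eq:isotropic} is preserved. Hence
\begin{equation}\label{eq:difference}
\dim V/J_M\leq\dim R_M-|\mathcal B|H^n.
\end{equation}

\emph{Step 3: counting dimensions.} The exact Koszul complex of $d\sigma$, twisted by $M$, has terms $\mathcal K_i=(\bigwedge^i\Sigma)(M-iL)$ for $0\leq i\leq n+1$. Since $0<c<a$, Fujita vanishing and Serre duality show that $\mathcal K_i$ has only $H^0$ for $i\leq p$, and only $H^n$ for $i>p$. For $0<i<n$, the homology of $H^0(\mathcal K_\bullet)$ in position $i$ therefore embeds in $H^{n-i}(\mathcal K_{n+1})=0$. Riemann--Roch gives
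$$\dim R_M=\sum_{i=0}^p(-1)^i\chi(\mathcal K_i)=H^n\sum_{i=0}^p(-1)^i\binom{n+1}{i}\frac{((p-i)a+c)^n}{n!}+o(H^n).$$
Here $o(H^n)/H^n$ is arbitrarily small for $H$ sufficiently ample. Indeed, for a fixed ample $A$, the remaining terms are bounded by constant multiples of $A^iH^{n-i}$ with $i\geq1$, and $A^iH^{n-i}\leq d^{-i}H^n$ if $H-dA$ is ample.

The Koszul complex of $F_0,\dots,F_n$ gives
$$|\mathcal B|=\sum_{i=0}^p(-1)^i\binom{n+1}{i}\binom{(p-i)a+c+i}{n}.$$
The two sums differ by at most $a^{n-1}$ times a constant depending only on $n$. The theorem now follows from \eqref{eq:difference}.
\end{proof}

\section{IVHS of sufficiently ample hypersurfaces}\label{sec:ann}

We now work with linear functionals. If $\lambda\in H^0(N)^*$ and $h\in H^0(M)$, we write $h\lambda\in H^0(N-M)^*$ for the functional $P\mapsto\lambda(hP)$. We say that $h$ \emph{kills} $\lambda$ if $h\lambda=0$. The same notation is used over any extension field of $\C$.

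\begin{lemma}\label{lem:null}
Suppose that $\lambda\in H^0(N)^*$ is killed by sections $h_i\in H^0(M_i)$ with no common zero. Suppose also that there is an ample $M$ such that all $M-M_i$ are globally generated and $N-K-(n+1)M$ is ample. Then $\lambda=0$.
\end{lemma}

\begin{proof}
The sections of $M$ killing $\lambda$ have no common zero, so neither do $n+1$ general ones. By their Koszul complex and Kodaira vanishing, their multiples span $H^0(N)$.
\end{proof}

For the next two statements we fix $1\leq p\leq n/2$ and put
$$j=n+1-2p,\qquad a=4(n+1)^3,\qquad r=\tfrac12(n+j)a+nj.$$

\begin{lemma}\label{lem:pencil}
Let $R=\C[y_1,\dots,y_b]/(y_1^a,\dots,y_b^a)$ with $2\leq b\leq n$, and put $\ell=\sum y_i$ and $\ell'=\sum iy_i$. For every non-zero binary form $\Theta$ of degree $n$, the map
$$\big(\ell^{a-n}\Theta(\ell,\ell')\big)^j\colon R_{r-aj}\longrightarrow R_r$$
is surjective.
\end{lemma}

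\begin{proof}
By Theorem \ref{thm:stanley}, $\ell^{(a-n)j}\colon R_{r-aj}\to R_{r-nj}$ is surjective. The form $\Theta(\ell,\ell')$ is a product of linear forms $\ell''$, each with at most one zero coefficient. Apply Theorem \ref{thm:stanley} to the variables occurring in $\ell''$. It shows that $R/\ell''R$ vanishes in degrees greater than $(a-1)+(b-1)(a-1)/2$. This number is smaller than $r-nj$, so each of the remaining $nj$ multiplications is surjective.
\end{proof}

\begin{theorem}\label{thm:annihilator}
Let $L=aH+E$ be sufficiently ample, and put $N=K+(p+j)L$. Let $\lambda\in H^0(N)_\KK^*$ vanish on $J_N$ and be killed by $\tau^j$. Suppose that $\lambda$ is also killed by a non-zero $g\in H^0(G)_\KK$, where $H-G$ is very ample. Then $\lambda=0$.
\end{theorem}

\begin{proof}
Assume $\lambda\neq0$. Apart from $G$, every line bundle below has the form $dH+E'$, with $E'$ in a finite set independent of $H$. We call $d$ its \emph{weight}. Thus $N$ has weight $(n+1+j)a/2$.

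\emph{Step 1: logarithmic derivatives.} Take generic sections $x_0,\dots,x_n$ of $H$ and general complex sections $u_0,\dots,u_n$ of $E$. Put $\sigma_i=u_ix_i^a$. The divisor $D=\{\prod u_ix_i=0\}$ has simple normal crossings. Let $\Sigma_D\subset\Sigma$ be the preimage of $T_X(-\log D)$, and define
$$\omega_i\colon\Sigma_D\to\cO_X,\qquad v\mapsto v(\sigma_i)/\sigma_i.$$

The dual $\Sigma_D^\vee$ has a filtration whose quotients are $\Omega^1_X$, $\cO_X$ and the structure sheaves of the components of $D$, in this order. Fix $A$ such that $\Omega^1_X(A)$ and $A$ are globally generated and have no $H^1$. Then $\Sigma_D^\vee(A)$ is globally generated. Hence so is
$$\textstyle\bigwedge^n\big(\Sigma_D^\vee(A)\big)\cong\Sigma_D(Q),\qquad Q=K+D+nA.$$
The bundle $Q$ has weight $n+1$. For $0\leq m\leq n$, let $\fa_m\subseteq H^0((m+1)Q)$ be spanned by the determinants
$$\det\big(\omega_i(v_l)\big)_{0\leq i,l\leq m},\qquad v_l\in H^0(\Sigma_D(Q)).$$
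Put $\fa_{-1}=\langle1\rangle$ and $\fa_{n+1}=0$. For $-1\leq m\leq n$,
\begin{equation}\label{eq:nozero}
\sigma_0,\dots,\sigma_m\text{ and }\fa_{m+1}\text{ have no common zero.}
\end{equation}
For $m=n$ this holds because $D$ has normal crossings. For $m<n$, take a common zero of $\sigma_0,\dots,\sigma_m$, and local coordinates $z_i$ defining a component of each of these divisors. Evaluating on $z_0\partial_0,\dots,z_m\partial_m$ and $\mathbf 1$ shows that $\omega_0,\dots,\omega_{m+1}$ are independent at that point. Global generation then gives \eqref{eq:nozero}.

\emph{Step 2: specializing $\sigma$.} Specialize $\lambda$ and $g$ under $\sigma\mapsto\sum_{i=0}^nt^i\sigma_i$. Given $v_0,\dots,v_m$ as above, consider the determinant whose $l$-th column is
$$\big(\omega_0(v_l),\dots,\omega_{m-1}(v_l),v_l(\sigma)\big).$$
It is a combination of the $v_l(\sigma)$, so it kills $\lambda$. Since $v(\sigma)=\sum t^i\sigma_i\omega_i(v)$, it equals
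$$t^m\big(\sigma_m\det(\omega_i(v_l))+O(t)\big).$$
Divide by $t^m$ and specialize $t\mapsto0$. We obtain non-zero $\lambda$ and $g$ over $\C(x,\tau)$ such that $\lambda$ is killed by $g$, by $\tau^j$, and by $\sigma_m\fa_m$ for $0\leq m\leq n$. By Laplace expansion, $\sigma_i\fa_m$ kills $\lambda$ for all $i\leq m$.

Let $m\geq-1$ be the largest index such that $\fa_m$ does not kill $\lambda$. Choose $h\in\fa_m$ with $\mu=h\lambda\neq0$. Then $\mu$ is killed by $\sigma_0,\dots,\sigma_m$ and by $\fa_{m+1}$. For $i=0,\dots,m$ in turn, replace $\mu$ by $u_i\mu$ whenever the latter is non-zero. Let $S$ be the set of indices for which this happens. The resulting $\mu\neq0$ is killed by
\begin{equation}\label{eq:killers}
g,\qquad\tau^j,\qquad\fa_{m+1},\qquad x_i^a\ \ (i\in S),\qquad u_i\ \ (i\leq m,\ i\notin S).
\end{equation}
It is a functional on some $H^0(N')$, and $N'-rH$ has weight at least
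\begin{equation}\label{eq:weight}
\tfrac a2-(n+1)^2-nj>(n+1)d_0,\qquad\text{where }d_0=(n+1)^2+1.
\end{equation}

\emph{Step 3: the case $|S|\leq n$.} We claim that, after a further specialization, all forms of degree $r$ in the $x_i$, $i\in S$, kill $\mu$. This is clear if $|S|\leq1$.

Otherwise use Lemma \ref{lem:pencil}, with one variable $y_i$ for each $i\in S$. Choose $w_0,\dots,w_n\in H^0(E)$ with no common zero, and put
$$T(y)=\sum_{\nu=0}^nw_\nu\,\ell^{a-\nu}(\ell')^\nu.$$
By the lemma, the map of vector bundles
$$T^j\colon R_{r-aj}\otimes\cO_X(-jE)\longrightarrow R_r\otimes\cO_X$$
is surjective. It does not depend on $H$. By Fujita vanishing for its kernel, it is surjective on global sections after twisting by $N'-rH$. Substitute $y=x$. Then every product of a form of degree $r$ with a section of $N'-rH$ is a combination of $T(x)^j$ and the $x_i^a$. The claim follows by specializing $\tau\mapsto T(x)\in H^0(L)_{\C(x)}$.

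Multiply $\mu$ by a monomial in the $x_i$, $i\in S$, of maximal degree among those which do not kill it. This degree is less than $r$. The resulting non-zero functional is killed by the $x_i$ with $i\in S$, by the $u_i$ in \eqref{eq:killers}, and by $\fa_{m+1}$. These sections have weight less than $d_0$, and by \eqref{eq:nozero} they have no common zero. In view of \eqref{eq:weight}, this contradicts Lemma \ref{lem:null} with $M=d_0H$.

\emph{Step 4: the case $|S|=n+1$.} Specialize $\tau\mapsto0$ and $x_0\mapsto x_1+\dots+x_n$. We obtain non-zero $\mu$ and $g$ over $\Bbbk=\C(x_1,\dots,x_n)$, with $\mu$ killed by
$$g,\quad x_1^a,\quad\dots,\quad x_n^a,\quad(x_1+\dots+x_n)^a.$$
Since $2r-a\geq n(a-1)$, Theorem \ref{thm:stanley} shows that all forms of degree $r$ in $x_1,\dots,x_n$ kill $\mu$.

We claim that $g$ has no zero on $B=\{x_1=\dots=x_n=0\}$. The $\Bbbk$-scheme $B$ is integral, because it is the generic fibre of an incidence variety which is a vector bundle over $X$. Since $g$ is defined over $\Bbbk$, if it vanished somewhere on $B$ it would vanish on all of $B$. For $0\leq i<n$, the variety $X_i=\{x_1=\dots=x_i=0\}$ is smooth and connected, and $H^0(X_i,G-H)=0$. Hence all restrictions $H^0(X_i,G)\to H^0(X_{i+1},G)$ are injective, and we would get $g=0$. This proves the claim.

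As in Step 3, multiply $\mu$ by a monomial of maximal degree not killing it. The result is killed by $g,x_1,\dots,x_n$, which have no common zero. This again contradicts Lemma \ref{lem:null}.
\end{proof}

We now combine the two degenerations.

\begin{theorem}\label{thm:HL}
Let $L$ be sufficiently ample. For all $(\sigma,\tau)$ in a non-empty Zariski open subset of $H^0(L)\times H^0(L)$, the section $\tau$ is a Lefschetz direction for $\{\sigma=0\}$.
\end{theorem}

\begin{proof}
We first fix the constants. Let $a=4(n+1)^3$. Choose an odd integer $a'$ so large that $c=\lfloor a'/(2a)\rfloor$ satisfies
$$0<2c\leq a'-2n-2,\qquad\frac{c^n}{2\,n!}>C_n(a')^{n-1}.$$
Write $L=aH+E=a'H'+E'$ and put $G=cH'$. For $L$ sufficiently ample, Riemann--Roch gives
\begin{equation}\label{eq:G}
h^0(G)>C_n(a')^{n-1}(H')^n.
\end{equation}
Moreover $L-2aG$ is ample and $2a(H-G)=aH-E+(L-2aG)$. Hence $H-G$ is sufficiently ample, and in particular very ample.

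Fix $1\leq p\leq n/2$, and put $j=n+1-2p$ and $N=K+(p+j)L$. By Hodge symmetry it suffices to prove that $\theta_\tau^j$ is injective on $H^{n-p,p-1}_\van(Z)$ for general $(\sigma,\tau)$.

The cup product on vanishing cohomology is non-degenerate. By Proposition \ref{prop:hodge}, the dimension of $H^{n-p,p-1}_\van(Z)$ is therefore the rank of the trace pairing on $H^0(K+pL)\times H^0(N)$. Likewise, the rank of $\theta_\tau^j$ is the rank of the form $\tr(\tau^j\phi\psi)$ on $H^0(K+pL)$. If these ranks differ generically, there is $\phi\in H^0(K+pL)_\KK$ such that the functional $\lambda=\tr(\phi\,\cdot)\in H^0(N)_\KK^*$ satisfies
$$\lambda\neq0,\qquad\tau^j\lambda=0.$$

For $w\in H^0(L)$, let $\partial_w$ be the derivation of $\KK$ over $\C(\sigma)$ with $\partial_w\tau=w$. Differentiating $\tr(\tau^j\phi^2)=0$ gives
$$0=j\tr(\tau^{j-1}w\phi^2)+2\tr(\tau^j\phi\,\partial_w\phi)=j\tr(\tau^{j-1}w\phi^2).$$
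Put $M=K+pL+G$. It follows that $V=\phi H^0(G)_\KK+J_M$ satisfies \eqref{eq:isotropic}, with $a',H'$ in place of $a,H$. By Theorem \ref{thm:isotropic} and \eqref{eq:G}, we have $\dim V/J_M<h^0(G)$.

Hence $g\phi\in J_M$ for some non-zero $g\in H^0(G)_\KK$, and this $g$ kills $\lambda$. Since $\lambda$ vanishes on $J_N$, Theorem \ref{thm:annihilator} gives $\lambda=0$, a contradiction.
\end{proof}

\begin{example}\label{ex:failure}
Fix $m\geq2$. Let $Y$ be a smooth plane curve of degree $d$ and genus $h$. On $X=Y\times\PP^1$, let $L$ be the $m$-th power of the very ample bundle $\cO_Y(1)\boxtimes\cO_{\PP^1}(1)$. For a smooth $Z\in|L|$, the conormal sequence shows that $H^0(\Omega^1_X|_Z)$ injects into the kernel of every $\theta_\tau$. Riemann--Roch for the pullback of $K_Y$ to $Z$ gives
$$h^0(\Omega^1_X|_Z)\geq m(h-1)-m(m-1)d.$$
For large $d$ this exceeds $h=q(X)$. Then no embedded deformation of any smooth member of $|L|$ has maximal infinitesimal variation.
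\end{example}

\section{Hypersurfaces in products of projective spaces}\label{sec:prod}

Let $X=\PP^{n_1}\times\dots\times\PP^{n_k}$ have dimension $n\geq2$. Let $L$ be ample and let $Z=\{\sigma=0\}$ be any smooth member of $|L|$. Restriction gives an isomorphism $H^0(K+L)\cong H^0(K_Z)$ and a surjection $H^0(L)\to H^0(L|_Z)$. We may assume $H^0(K_Z)\neq0$, since otherwise there is nothing to prove.

As in \cite{FP,GT}, we apply uniform position to a polar linear system. In place of their dimension count, we test the deformations that vanish on as many polar points as possible.

\begin{lemma}\label{lem:polar}
The sections $v(\sigma)\in H^0(L|_Z)$, for $v\in H^0(T_X)$, define a finite morphism which is birational onto its image.
\end{lemma}

\begin{proof}
They have no common zero because $T_X$ is globally generated. The morphism is finite because $L$ is ample. Let $P=(P_1,\dots,P_k)\in Z$ be general. The conormal vector at $P$ has a non-zero component on each factor, since an ample divisor is not pulled back from a product of fewer factors. Under the trace form, the functional it induces on $H^0(T_{\PP^{n_i}})=\mathfrak{sl}_{n_i+1}$ is a matrix of rank one with image $P_i$. So the morphism is injective on a dense open subset.
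\end{proof}

Choose general $v_1,\dots,v_{n-1}\in H^0(T_X)$ and put
$$Z_i=Z\cap\{v_1(\sigma)=\dots=v_i(\sigma)=0\},\qquad C=Z_{n-2},\qquad\Gamma=Z_{n-1}.$$
The $Z_i$ are smooth, and they are connected for $i\leq n-2$. Let $U$ and $V$ be the restrictions to $\Gamma$ of $H^0(L)$ and $H^0(K_Z)$. Since $H^0(Z_i,K)=0$ for $i\leq n-2$, we have $H^0(K_Z)\cong V$.

\begin{lemma}\label{lem:uniform}
Any $\dim U$ points of $\Gamma$ impose independent conditions on $U$, and any $\dim V$ points impose independent conditions on $V$. Moreover $\dim U+\dim V\leq|\Gamma|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:polar}, $\Gamma$ is a general hyperplane section of a birational image of $C$. Its monodromy group is therefore the full symmetric group \cite[p.~111]{ACGH}. Hence subsets of the same size impose the same number of conditions, which proves the first assertion.

If $\dim U+\dim V>|\Gamma|$, the first assertion yields $\tau\in U$ and $\alpha\in V$ whose product is non-zero at exactly one point of $\Gamma$. Multiplying by a general section of $(n-2)L$ gives a section of $(K+nL)|_C=K_C+\Gamma$ with exactly one non-zero residue. This contradicts the residue theorem.
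\end{proof}

\begin{theorem}\label{thm:products}
For general $\tau\in H^0(L)$, the map $\theta_\tau\colon H^0(K_Z)\to H^1(\Omega_Z^{n-2})$ is injective.
\end{theorem}

\begin{proof}
Regard $\omega=v_1\wedge\dots\wedge v_{n-1}$ as a section of $\Omega^1_X(-K)$. At each point of $\Gamma$ the $v_i$ form a basis of the tangent space of $Z$. Indeed, the variety of tuples $(P,v_1,\dots,v_{n-1})$ with all $v_i(P)\in T_PZ$ is irreducible of dimension $(n-1)h^0(T_X)$, and the $v_i(P)$ are dependent only on a proper closed subset. Hence
$$\omega=\varepsilon\,d\sigma\quad\text{on }\Gamma,$$
where $\varepsilon$ is a nowhere vanishing section of $-K_Z|_\Gamma$.

Suppose that no $\theta_\tau$ is injective. Let $S\subset\Gamma$ have $\dim U-1$ elements. By Lemma \ref{lem:uniform}, there is $\tau_S\in H^0(L)$ whose zero set on $\Gamma$ is exactly $S$. Choose $0\neq\alpha_S\in\ker\theta_{\tau_S}$. By the normal sequence twisted by $K_Z$, we have $\tau_S\alpha_S=d\sigma(\eta)$ for some $\eta\in H^0(T_X|_Z\otimes K_Z)$.

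The section $\omega(\eta)\in H^0(L|_Z)$ restricts to $\varepsilon\tau_S\alpha_S$ on $\Gamma$. This is an element of $U$ vanishing on $S$, so it is a scalar multiple of $\tau_S$. Thus $\varepsilon\alpha_S$ is constant on $\Gamma\setminus S$. That set has at least $\dim V+1$ points, so the constant is non-zero. We normalize it to be $1$.

If $S'$ is obtained from $S$ by exchanging one point, then $\alpha_S$ and $\alpha_{S'}$ agree on at least $\dim V$ points, so they are equal. Hence all the $\alpha_S$ equal a single $\alpha$, and $\varepsilon\alpha=1$ on all of $\Gamma$.

It follows that $d\sigma-\alpha\omega\in H^0(\Omega^1_X(L)|_C)$ vanishes on $\Gamma$. So it equals $v_{n-1}(\sigma)\beta$ for some $\beta\in H^0(\Omega^1_X|_C)$. Evaluating on $v_{n-1}$ gives $\beta(v_{n-1})=1$.

On the other hand, $C$ has class $L^{n-1}$, so it maps finitely to each factor of $X$. Thus $T_X|_C$ is ample and $H^0(\Omega^1_X|_C)=0$, a contradiction. Some $\theta_\tau$ is therefore injective, and injectivity is an open condition.
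\end{proof}

\end{document}
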